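\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Symmetric powers of the holonomy certify the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a hyperbolic $3$-manifold of finite volume, and let $V_k$ be the $k$-th symmetric power of a lift of its holonomy. We show that homology with coefficients in $V_k$ certifies the Thurston norm of $M$ for all large $k$. An essential surface is norm minimizing if and only if the manifold obtained by cutting along it is a $V_k$-homology product up to an error bounded independently of $k$. A single $k$ for which the error is at most $k$ already proves minimality. For a surface which is not minimizing, we compute its excess from the infinite cyclic cover. This gives a formula for the genus of a hyperbolic knot.
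\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be a compact connected oriented $3$-manifold with empty or toroidal boundary, whose interior is hyperbolic of finite volume. The Thurston norm $x_M(\phi)$ of a class $\phi\in H^1(M;\Z)$ measures the complexity of the simplest surface dual to $\phi$ \cite{Th}. Any such surface gives an upper bound. The difficulty is to certify that a given surface is optimal, and one approach is to use homology twisted by a finite dimensional representation of $\pi_1(M)$.

We recall what is known. Friedl and Vidussi \cite{FV} proved that some twisted Alexander polynomial detects the norm. Friedl and Kim \cite{FK} proved that a taut sutured manifold is a homology product for some unitary representation. These representations are produced by the virtual fibering theorem of Agol and Wise, and are not related to the geometry of $M$. Dunfield, Friedl and Jackson \cite{DFJ} proposed to use the hyperbolic structure instead, and conjectured that the torsion polynomial of the holonomy detects the genus of every hyperbolic knot. Agol and Dunfield \cite{AD} reformulated the problem in terms of twisted homology products, and solved it for libroid knots. For infinite dimensional coefficients, the norm is detected by $\ell^2$-invariants, by the work of Friedl--L\"uck \cite{FL} and Herrmann \cite{He}.

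In this paper we show that the hyperbolic structure certifies the norm of every $M$, if one allows the symmetric powers of the holonomy and a bounded error in the homology product condition.

We need some notation to state the results. Put $\pi:=\pi_1(M)$, let $\rho:\pi\hookrightarrow \SL_2(\C)$ be a lift of the holonomy (cf.\ \cite{Cu}), and put $V_k:=\Sym^k\rho$, of dimension $k+1$. We call a compact oriented properly embedded surface $\Sigma\subset M$ \textit{admissible} if the following hold:
\begin{itemize}
\item the components of $\Sigma$ are incompressible and have negative Euler characteristic;
\item on each torus of $\partial M$, the curves of $\partial\Sigma$ are essential and coherently oriented;
\item the class $\phi\in H^1(M;\Z)$ dual to $\Sigma$ is non-zero.
\end{itemize}
Every non-zero class is dual to an admissible norm minimizing surface. We put
\[
\delta(\Sigma):=\tfrac12\big(-\chi(\Sigma)-x_M(\phi)\big)\geq 0,
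\]
so that $\Sigma$ is norm minimizing if and only if $\delta(\Sigma)=0$.

Let $N$ be the manifold $M$ cut along $\Sigma$. The infinite cyclic cover of $M$ defined by $\phi$ is a union of copies $N_j$ of $N$, $j\in\Z$, where $N_j$ lies between two copies $\Sigma_j$ and $\Sigma_{j+1}$ of $\Sigma$. For $m\geq 1$ and a finite dimensional complex representation $V$ of $\pi$, put
\[
h_m(\Sigma;V):=\dim H_2(N_0\cup\cdots\cup N_{m-1},\Sigma_0;V).
\]
Thus $h_1(\Sigma;V)$ vanishes when $N$ is a $V$-homology product in the sense of \cite{AD}.

\begin{theorem}[Certificate]\label{T1}
Let $\Sigma\subset M$ be an admissible surface. The following are equivalent:

(i) $\Sigma$ is norm minimizing,

(ii) $h_1(\Sigma;V_k)$ is bounded independently of $k$,

(iii) $h_1(\Sigma;V_k)\leq k$ for at least one $k\geq 0$.
\end{theorem}

Condition (iii) is a finite computation in linear algebra, and by (ii) it holds for every large $k$ when $\Sigma$ is minimizing. The unit ball of $x_M$ is a rational polytope, so one value of $k$ suffices for the whole norm.

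\begin{corollary}\label{Cball}
There exist $k_0$ and finitely many admissible surfaces in $M$ with the following properties. Each of them satisfies the inequality in Theorem \ref{T1} (iii) for all $k\geq k_0$, and $x_M$ is the only norm on $H^1(M;\R)$ whose value on the class of each of them is minus its Euler characteristic.
\end{corollary}

Using several copies of $N$, we can compute the norm from a surface which is not minimizing.

\begin{theorem}[Norm formula]\label{T2}
Let $\Sigma\subset M$ be an admissible surface dual to $\phi$. For every sufficiently large $m$ there exists $C$ such that
\[
0\leq h_m(\Sigma;V_k)-(k+1)\,\delta(\Sigma)\leq C\qquad\text{for all } k\geq 0.
\]
Consequently, for all $k\geq C$,
\[
x_M(\phi)=-\chi(\Sigma)-2\Big\lfloor \frac{h_m(\Sigma;V_k)}{k+1}\Big\rfloor .
\]
\end{theorem}

For example, let $\Sigma$ be an incompressible Seifert surface of a hyperbolic knot $K\subset S^3$. Then $\delta(\Sigma)=g(\Sigma)-g(K)$, and for $m$ and $k$ as above we get
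\[
g(K)=g(\Sigma)-\Big\lfloor \frac{h_m(\Sigma;V_k)}{k+1}\Big\rfloor .
\]

The proofs have three ingredients. The first is a gap which holds for arbitrary coefficients: if $\Sigma$ is not minimizing, then $h_1(\Sigma;V)\geq\dim V$ for every $V$ (Proposition \ref{Plower}). This strengthens the criterion of \cite{FK} and \cite{AD}, which asks for exact vanishing, and it makes a bounded error harmless. It is proved by cutting surfaces along each other in the infinite cyclic cover, a method going back to Scharlemann and Thompson \cite{ST}. The second is the computation of the $\ell^2$-analogue of $h_m$, which we deduce from Herrmann's theorem (Proposition \ref{Pl2}). Virtual fibering is used there in the proof, but plays no role in the choice of the representation. The third is Fu's theorem \cite{Fu} that a non-zero element of the Iwasawa algebra of a small congruence subgroup of $\SL_2(\Z_p)$ has a kernel of bounded dimension on $\Sym^k$. Its use for approximating $\ell^2$-Betti numbers of subgroups of $\SL_2(\C)$ is due to Guerrero S\'anchez and Souza \cite{GS}. We give a short proof of the case we need in the appendix.

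We should say what is not proved here. We make no claim on the conjectures of \cite{DFJ} and \cite{AD} themselves, which concern exact statements for $k=1$, nor on the detection of fiberedness. We also do not show that the degree of the $V_k$-twisted torsion polynomial is $(k+1)x_M(\phi)+O(1)$. This would require an estimate for $h_m(\Sigma;V_k)$ with $m$ growing with $k$, and our constant $C$ depends on $m$ (see Remark \ref{Runif}). Finally, we give no explicit value for $C$.

\subsection*{Notation}
Let $(X,A)$ be a finite CW pair with a map $X\to M$. The chain complex $C_*(X,A)$ of the induced $\pi$-cover is a bounded complex of finite free right $\Z[\pi]$-modules. For a representation $V$ of $\pi$, we write $H_*(X,A;V)$ for the homology of $C_*(X,A)\otimes_{\Z[\pi]}V$. Its Euler characteristic is $\chi(X,A)\dim V$.

For a bounded complex $C_*$ of finite free modules over the integral group ring of a group $\Gamma$, we write $\beta_i(C_*)$ for its $\ell^2$-Betti numbers, and we put $\beta_i(X,A):=\beta_i(C_*(X,A))$. We use freely their standard properties: long exact sequences, excision, induction, restriction to subgroups of finite index, the Euler--Poincar\'e formula and Poincar\'e--Lefschetz duality (cf.\ \cite[Ch.~1, 6]{Lu02}). For a matrix $A$ over $\Z[\Gamma]$, we denote by $\rk_\Gamma A$ its von Neumann rank, and by $\rk(A\,|\,V)$ the rank of the linear map that it induces between powers of $V$.

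In \S~\ref{S2} and \S~\ref{S3} we fix an admissible surface $\Sigma$, dual to $\phi$, and write $\delta:=\delta(\Sigma)$. We put $M_\infty:=\bigcup_j N_j$, and $W_{a,b}:=N_a\cup\cdots\cup N_{b-1}$ for $a<b$. These spaces may be disconnected. As $\phi\neq 0$, no component of $M_\infty$ is compact.

\section{Surfaces in the infinite cyclic cover}\label{S2}
We compare $\Sigma$ with a norm minimizing surface, and deduce lower bounds for $h_m(\Sigma;V)$ which hold for every $V$.

\subsection{Preliminaries}
There is an admissible norm minimizing surface $S$ dual to $\phi$. Indeed, start with any norm minimizing surface. Cap off its inessential boundary curves by discs, and join adjacent boundary curves of opposite orientations by annuli. Then discard the components of non-negative Euler characteristic, which are null-homologous as $M$ is hyperbolic. The resulting surface is still minimizing, hence incompressible.

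On each torus of $\partial M$, the curves $\partial S$ and $\partial\Sigma$ are homologous and coherently oriented, so we can make them disjoint by an isotopy. Both surfaces are incompressible and $M$ is irreducible. By the innermost disc argument, we can therefore assume that $S$ and $\Sigma$ meet transversely along circles which are essential in both.

The cover $M_\infty$ can also be built from copies of $M$ cut along $S$. Hence it contains a copy $\widetilde S$ of $S$ which is the frontier of a closed subset $L\subset M_\infty$, where $L$ is a $3$-manifold which contains $N_j$ for $j\ll0$ and is disjoint from $N_j$ for $j\gg0$. After a deck transformation, there exists $m_0\geq1$ such that $N_j\subset L\setminus\widetilde S$ for $j<0$, and $N_j\cap L=\emptyset$ for $j\geq m_0$.

By a \textit{region} of $W_{a,b}$ we mean the closure of a component of $W_{a,b}\setminus\widetilde S$. A union of regions is a compact oriented $3$-manifold.

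\begin{lemma}\label{Lchi}
(1) If $Q$ is a union of regions of $W_{a,b}$, then $\chi(Q)\leq0$.

(2) For $m\geq m_0$ we have
\[
\delta=\chi(L\cap W_{0,m},\Sigma_0)=\sum_{j=0}^{m-1}\chi(L\cap N_j,\,L\cap\Sigma_j).
\]
In particular, $\delta$ is an integer.
\end{lemma}

\begin{proof}
(1) Cut the surfaces $\widetilde S$, $\Sigma_j$ ($j\in\Z$) and $\partial M_\infty$ along all the circles in which two of them meet. These circles are disjoint and essential, so no resulting piece is a disc or a sphere. The closed surface $\partial Q$ is a union of such pieces, glued along circles. Hence $\chi(Q)=\frac12\chi(\partial Q)\leq0$.

(2) The boundary of $Z:=L\cap W_{0,m}$ is the union of $\Sigma_0$, $\widetilde S$, and of some annuli and tori in $\partial M_\infty$. So $\chi(Z)=\frac12(\chi(\Sigma)+\chi(S))$, and $\chi(Z,\Sigma_0)=\frac12(\chi(S)-\chi(\Sigma))=\delta$. The second equality holds because $Z$ is obtained from $\Sigma_0$ by attaching successively the spaces $L\cap N_j$ along $L\cap\Sigma_j$.
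\end{proof}

\subsection{A gap for arbitrary coefficients}

\begin{lemma}\label{Llower}
Let $V$ be a finite dimensional representation of $\pi$, and let $a<b$. Then
\[
\dim H_2(W_{a,b},\Sigma_a;V)\geq \chi(L\cap W_{a,b},\,L\cap\Sigma_a)\,\dim V .
\]
\end{lemma}

\begin{proof}
Write $W:=W_{a,b}$. We modify the space $(L\cap W)\cup\Sigma_a$ in two steps, without decreasing its Euler characteristic.

First, let $Z_1$ be the union of the components of $L\cap W$ which meet $\Sigma_a$. The other components are disjoint from $Z_1\cup\Sigma_a$ and have $\chi\leq0$ by Lemma \ref{Lchi} (1). So $\chi(Z_1\cup\Sigma_a)\geq\chi((L\cap W)\cup\Sigma_a)$.

Next, consider the components $Q$ of the closure of $W\setminus Z_1$. We call $Q$ \textit{enclosed} if $\partial Q\subset Z_1\cup\Sigma_a$. Let $Z$ be the union of $Z_1\cup\Sigma_a$ and of all the enclosed components. Adding an enclosed $Q$ changes the Euler characteristic by $\chi(Q)-\chi(\partial Q)=-\chi(Q)\geq0$. We get
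\begin{equation}\label{Echi}
\chi(Z,\Sigma_a)\geq\chi(L\cap W,\,L\cap\Sigma_a).
\end{equation}

Every component of $Z$ meets $\Sigma_a$, so $H_0(Z,\Sigma_a;V)=0$. By the Euler--Poincar\'e formula,
\begin{equation}\label{EH2}
\dim H_2(Z,\Sigma_a;V)\geq\chi(Z,\Sigma_a)\dim V.
\end{equation}

By excision, $H_3(W,Z;V)$ is the direct sum of the groups $H_3(Q,Q\cap Z;V)$, where $Q$ runs through the components which are not enclosed. For such a $Q$, the set $Q\cap Z$ is a proper subcomplex of $\partial Q$ in a suitable triangulation. A relative $3$-cycle is a flat section of $V$ over the connected manifold $Q$. It must vanish on a $3$-simplex having a face in $\partial Q$ which is not in $Z$, hence it is zero. So $H_3(W,Z;V)=0$, and the map $H_2(Z,\Sigma_a;V)\to H_2(W,\Sigma_a;V)$ is injective. We conclude by (\ref{Echi}) and (\ref{EH2}).
\end{proof}

\begin{proposition}\label{Plower}
Let $V$ be a finite dimensional representation of $\pi$.

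(1) For $m\geq m_0$, we have $h_m(\Sigma;V)\geq\delta\dim V$.

(2) If $\Sigma$ is not norm minimizing, then $h_1(\Sigma;V)\geq\dim V$.
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{Llower} for $W_{0,m}$ and Lemma \ref{Lchi} (2).

Suppose $\delta>0$. By Lemma \ref{Lchi} (2), one of the integers $\chi(L\cap N_j,L\cap\Sigma_j)$ is at least $1$. Lemma \ref{Llower} for $W_{j,j+1}=N_j$ gives $\dim H_2(N_j,\Sigma_j;V)\geq\dim V$. A deck transformation identifies $(N_j,\Sigma_j)$ with $(N_0,\Sigma_0)$ as pairs over $M$. This proves (2).
\end{proof}

\section{$\ell^2$-Betti numbers}\label{S3}
We show that the $\ell^2$-analogue of $h_m$ is at most $\delta$. We start from the following result of Herrmann \cite[Thm.~1.1, Thm.~1.2]{He}.

\begin{theorem}[Herrmann]\label{THe}
(1) Let $(X,R_+,R_-,\gamma)$ be a connected irreducible balanced sutured manifold with infinite fundamental group, such that the components of $R_\pm$ and $\gamma$ are incompressible. If it is taut, then all the $\ell^2$-Betti numbers of $(X,R_-)$ vanish.

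(2) Let $S\subset M$ be an admissible norm minimizing surface, let $N_S$ be $M$ cut along $S$, and let $S_\pm\subset\partial N_S$ be the two copies of $S$. Then $\beta_i(N_S,S_\pm)=0$ for all $i$.
\end{theorem}

In (2), Herrmann uses the universal covers of the components of $N_S$. These components are $\pi_1$-injective in $M$, so his numbers agree with ours. The statement for $S_+$ is that for $S_-$, applied to $S$ with the opposite orientation.

\begin{proposition}\label{Pl2}
For $m\geq m_0$, we have $\beta_2(W_{0,m},\Sigma_0)\leq\delta$.
\end{proposition}

\begin{proof}
We first make a general observation. Let $X\subset M_\infty$ be a compact $3$-manifold whose frontier is a disjoint union of translates of $\Sigma_0$ and of $\widetilde S$. Each component of $X$ contains a component of one of these surfaces, so its fundamental group has infinite image in $\pi$. A relative $3$-cycle is constant on each component of the $\pi$-cover of $X$, and so it is square summable only if it is zero. Hence
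\begin{equation}\label{Eb3}
\beta_3(X,B)=0\quad\text{for every subcomplex } B\subset\partial X.
\end{equation}

The surface $\widetilde S$ cuts $W_{0,m}$ into $Z:=L\cap W_{0,m}$ and a manifold $Y$ containing $\Sigma_m$. Let $P$ be the part of $M_\infty$ between $\widetilde S$ and a translate of $\widetilde S$ lying beyond $\Sigma_m$, so that $Y\subset P$. As $P$ is a stack of copies of $N_S$, Theorem \ref{THe} (2) and excision give $\beta_i(P,\widetilde S)=0$ for all $i$. By excision and (\ref{Eb3}), we have $\beta_3(P,Y)=0$. The exact sequence of the triple $(P,Y,\widetilde S)$ now gives $\beta_2(Y,\widetilde S)=0$. The same argument on the other side of $\widetilde S$ gives $\beta_2(Z,\widetilde S)=0$.

Put $A:=Z\cap\partial M_\infty$, so that $\partial Z=\Sigma_0\cup A\cup\widetilde S$. The spaces $A$ and $A\cap\Sigma_0$ are unions of $\pi_1$-injective annuli, tori and circles. Their $\ell^2$-Betti numbers therefore vanish. By duality,
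\[
\beta_1(Z,\Sigma_0)=\beta_1(Z,\Sigma_0\cup A)=\beta_2(Z,\widetilde S)=0 .
\]
Also $\beta_3(Z,\Sigma_0)=0$ by (\ref{Eb3}). Hence $\beta_2(Z,\Sigma_0)\leq\chi(Z,\Sigma_0)=\delta$. Finally, the triple $(W_{0,m},Z,\Sigma_0)$ and excision give
\[
\beta_2(W_{0,m},\Sigma_0)\leq\beta_2(Z,\Sigma_0)+\beta_2(Y,\widetilde S)\leq\delta .\qedhere
\]
\end{proof}

\section{Homology with coefficients in symmetric powers}\label{S4}
We pass from $\ell^2$-coefficients to the $V_k$ by means of a $p$-adic embedding, and we prove the main results.

\subsection{Approximation}

\begin{proposition}\label{Papprox}
Let $\Gamma$ be a finitely generated subgroup of $\SL_2(\C)$, and let $V_k:=\Sym^k\C^2$. There is a normal subgroup $\Gamma'$ of finite index $d$ in $\Gamma$ with the following property. For every bounded complex $C_*$ of finite free $\Z[\Gamma]$-modules and every $i$,
\[
\dim H_i\big(C_*\otimes_{\Z[\Gamma]}(V_k\otimes\C[\Gamma/\Gamma'])\big)=d\,(k+1)\,\beta_i(C_*)+O(1),
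\]
where the implied constant is independent of $k$.
\end{proposition}

\begin{proof}
Let $F\subset\C$ be the field generated by the entries of a finite set of generators of $\Gamma$. By Cassels' theorem \cite{Ca}, for infinitely many primes $p$ there is an embedding $F\hookrightarrow\Q_p$ which sends a given finite subset of $F^\times$ into $\Z_p^\times$. So we can regard $\Gamma$ as a subgroup of $\SL_2(\Z_p)$ for some odd $p$. The dimensions in the statement can be computed over $F$, hence over $\Q_p$.

Let $\Gamma'$ be the kernel of the reduction of $\Gamma$ modulo $p^2$. The representation $V_k\otimes\C[\Gamma/\Gamma']$ is induced from the restriction of $V_k$ to $\Gamma'$. So the complex in the statement is $C_*\otimes_{\Z[\Gamma']}V_k$. Over $\Z[\Gamma']$, the complex $C_*$ is still finite free, with $\ell^2$-Betti numbers $d\,\beta_i(C_*)$. It remains to apply Theorem \ref{TFu} to the matrices of its differentials.
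\end{proof}

The representation $V_k$ is a direct summand of $V_k\otimes\C[\Gamma/\Gamma']$. We deduce:

\begin{corollary}\label{Cbounded}
In the situation of Proposition \ref{Papprox}, if $\beta_i(C_*)=0$, then $\dim H_i(C_*\otimes_{\Z[\Gamma]}V_k)$ is bounded independently of $k$.
\end{corollary}

Together with Theorem \ref{THe} (1), this gives a statement in the setting of \cite{AD}.

\begin{corollary}
Let $(X,R_+,R_-,\gamma)$ be a taut sutured manifold as in Theorem \ref{THe} (1), and let $\alpha:\pi_1(X)\to\SL_2(\C)$ be faithful. Then the kernels and cokernels of the maps
\[
H_*(R_\pm;\Sym^k\alpha)\lra H_*(X;\Sym^k\alpha)
\]
have dimension bounded independently of $k$.
\end{corollary}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\Sigma$ is norm minimizing, then $\beta_2(N_0,\Sigma_0)=0$ by Theorem \ref{THe} (2). As $\rho$ is faithful, Corollary \ref{Cbounded} gives (ii). It is clear that (ii) implies (iii). If $\Sigma$ is not norm minimizing, then $h_1(\Sigma;V_k)\geq k+1$ for all $k$, by Proposition \ref{Plower} (2). So (iii) implies (i).
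\end{proof}

\begin{proof}[Proof of Corollary \ref{Cball}]
We may assume $H^1(M;\R)\neq0$. By \cite{Th}, $x_M$ is a norm whose unit ball is a rational polytope. Choose a non-zero integral class on the ray through each vertex, and one in the cone over the relative interior of each facet. Represent these classes by admissible norm minimizing surfaces. Theorem \ref{T1} (ii) gives a $k_0$ which works for all of them.

Let $y$ be a norm which agrees with $x_M$ on the chosen classes. On each facet, the convex function $y$ equals $1$ at all the vertices and at one point of the relative interior. So it equals $1$ on the whole facet, and $y=x_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m\geq m_0$. The lower bound is Proposition \ref{Plower} (1).

For the upper bound, let $\pi'\subset\pi$ be the subgroup of index $d$ given by Proposition \ref{Papprox}, and write $\C[\pi/\pi']=\C\oplus T$ as representations of $\pi$. By Propositions \ref{Papprox} and \ref{Pl2}, there exists $C$ such that
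\[
h_m(\Sigma;V_k)+h_m(\Sigma;V_k\otimes T)\leq d\,(k+1)\,\delta+C\qquad\text{for all }k .
\]
Proposition \ref{Plower} (1), applied to $V_k\otimes T$, gives $h_m(\Sigma;V_k\otimes T)\geq(d-1)(k+1)\delta$. Subtracting, we get $h_m(\Sigma;V_k)\leq(k+1)\delta+C$.

As $\delta$ is an integer, we have $\lfloor h_m(\Sigma;V_k)/(k+1)\rfloor=\delta$ for $k\geq C$. This is the last assertion.
\end{proof}

\begin{remark}\label{Runif}
(1) We only used that $\rho$ is faithful. The results therefore hold for every faithful representation $\pi\to\SL_2(\C)$.

(2) Let $u\in\SL_2(\Z_p)$ be a non-trivial unipotent element. The kernel of $(u-1)^m$ on $\Sym^k$ has dimension $\min(m,k+1)$. So the error term in Theorem \ref{TFu} cannot be removed, and it is not uniform over the powers of a fixed matrix. For this reason, that theorem alone cannot give a constant in Theorem \ref{T2} which is independent of $m$.
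\end{remark}

\appendix
\section{Ranks on symmetric powers for $\SL_2(\Z_p)$}
Let $p$ be an odd prime. Put $G_i:=\Ker(\SL_2(\Z_p)\to\SL_2(\Z/p^i))$ and $G:=G_2$. In this appendix, $V_k$ is the space of polynomials in $\Q_p[z]$ of degree at most $k$, on which $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by
\begin{equation}\label{Eact}
(gP)(z)=(bz+d)^kP\Big(\frac{az+c}{bz+d}\Big).
\end{equation}
The Iwasawa algebra $\Lambda:=\Z_p[[G]]$ of $\Z_p$-valued measures on $G$ acts on $V_k$. It is a noetherian domain \cite{La}, and we let $\cD$ be its skew field of fractions.

\begin{theorem}[cf.\ \cite{Fu}, \cite{GS}]\label{TFu}
Let $\Gamma\subset G$ be a finitely generated subgroup, and let $A$ be a matrix over $\Z[\Gamma]$. Then $\rk(A\,|\,V_k)=(k+1)\rk_\Gamma A+O(1)$.
\end{theorem}

Following Fu and Ardakov--Wadsley \cite{AW}, we map $\Lambda$ to a completed enveloping algebra and reduce modulo $p$. In rank one, the faithfulness statement which is needed follows from the $p$-adic Weierstrass approximation theorem.

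Let $E,F,H$ be the standard basis of $\mathfrak{sl}_2$, and put $e:=pE$, $f:=pF$, $h:=pH$. Let $U_0$ be the enveloping algebra of the $\Z_p$-Lie algebra spanned by $e,f,h$, and let $U$ be its $p$-adic completion. Then $U/pU=\F_p[e,f,h]$ is commutative. The element $\Omega:=h^2+2ef+2fe$ is central. By the Poincar\'e--Birkhoff--Witt theorem, $U_0$ is free over $\Z_p[\Omega]$ with basis $e^if^jh^{\epsilon}$, where $i,j\geq0$ and $\epsilon\in\{0,1\}$.

For $\lambda\in\Z_p$, let $U(\lambda)$ be the $p$-adic completion of $U_0/(\Omega-p^2\lambda(\lambda+2))$. The above basis identifies all the $U(\lambda)$ with one complete $\Z_p$-module. The image $u_\lambda\in U(\lambda)$ of a fixed $u\in U$ is continuous in $\lambda$, being a uniform limit of polynomials in $\lambda$. For every $\lambda$, we have
\[
U(\lambda)/pU(\lambda)=R:=\F_p[e,f,h]/(h^2+4ef).
\]

For $g\in G$, the matrix $\log g$ is $p$ times a $\Z_p$-linear combination of $e,f,h$. So the series $\widehat g:=\sum_n(\log g)^n/n!$ converges in $U$, and is continuous in $g$. For $\mu\in\Lambda$, put $\widehat\mu:=\int_G\widehat g\,d\mu(g)\in U$.

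\begin{lemma}\label{Lfaith}
Let $\mu\in\Lambda$ be non-zero.

(1) The algebra $U$ acts on $V_k$ through $U(k)$, and $\widehat\mu$ acts as $\mu$.

(2) We have $\widehat\mu_\lambda\neq0$ for every $\lambda\in\Z_p$.
\end{lemma}

\begin{proof}
For $\lambda\in\Z_p$, the operators
\[
E=\lambda z-z^2\frac{d}{dz},\qquad F=\frac{d}{dz},\qquad H=2z\frac{d}{dz}-\lambda
\]
define an action of $U(\lambda)$ on the $p$-adic completion $\Z_p\langle z\rangle$ of $\Z_p[z]$. For $\lambda=k$, they preserve $V_k$ and give the derivative of (\ref{Eact}). Part (1) follows.

For a polynomial $P$ and $g\in G$, we claim that
\[
(\widehat g\,P)(z)=(bz+d)^\lambda P\Big(\frac{az+c}{bz+d}\Big).
\]
Indeed, both sides are continuous in $\lambda$, and they agree on the dense set of integers $\lambda\geq\deg P$.

Let $K$ be a cubic extension of $\Q_p$, and let $\tau$ be an integral generator of $K$. Consider the continuous map $\iota:G\to K$, $g\mapsto(a\tau+c)/(b\tau+d)$. A non-scalar element of $\SL_2(\Q_p)$ cannot fix a point of degree three, and $-1\notin G$. So $\iota$ is injective, and is a homeomorphism onto a compact subset of $K$.

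Suppose $\widehat\mu_\lambda=0$. Evaluating at $z=\tau$, we get
\[
\int_G P(\iota(g))\,(b\tau+d)^\lambda\,d\mu(g)=0\qquad\text{for all }P\in K[z].
\]
By Kaplansky's theorem \cite{Ka}, polynomials are uniformly dense in the space of continuous $K$-valued functions on any compact subset of $K$. The continuous function $g\mapsto(b\tau+d)^\lambda$ has no zeros. Hence $\mu=0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lker}
Let $\mu\in\Lambda$ be non-zero. Then $\dim\Ker(\mu\,|\,V_k)$ is bounded independently of $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lfaith} (2), we can write $\widehat\mu_\lambda=p^{v(\lambda)}w_\lambda$, where $w_\lambda\in U(\lambda)$ has non-zero image $\overline w_\lambda$ in $R$. By continuity, $v(\lambda)$ and $\overline w_\lambda$ are locally constant on $\Z_p$, so they take finitely many values.

We identify $R$ with the ring of even polynomials in $\F_p[x,y]$, by $e=x^2$, $f=-y^2$, $h=2xy$. Let $D$ bound the degrees of all the $\overline w_\lambda$ in $x,y$. Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$ whose residue field $\kappa$ has more than $D$ elements. Put $R_\kappa:=R\otimes\kappa$.

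Fix $k$ and write $w:=w_k$. We can choose $t\in\cO$ such that $\ell:=x+\overline ty$ does not divide $\overline w$. The element $n:=e+th-t^2f$ is a nilpotent matrix, so $n^{k+1}$ annihilates $V_k\otimes\cO$. Its image in $R_\kappa$ is $\ell^2$. We have $\dim\kappa[x,y]/(\overline w,\ell)\leq D$. Filtering by powers of $\ell$, and using that $R_\kappa$ is a direct summand of the $R_\kappa$-module $\kappa[x,y]$, we get
\begin{equation}\label{EBez}
\dim R_\kappa/(\overline w,\ell^{2k+2})\leq\dim\kappa[x,y]/(\overline w,\ell^{2k+2})\leq2D(k+1).
\end{equation}

Let $\cE$ be the image of $U(k)\otimes\cO$ in $\End(V_k)\otimes\cO$. It preserves a lattice, so it is a finite $\cO$-module. As $V_k$ is an absolutely irreducible $\mathfrak{sl}_2$-module, $\cE[1/p]$ is the full matrix algebra. The ring $\cE/p\cE$ is a quotient of $R_\kappa/(\ell^{2k+2})$. By (\ref{EBez}) and Nakayama's lemma, the $\cO$-module $\cE/\cE w$ has rank at most $2D(k+1)$. On the other hand, its rank is $(k+1)\dim\Ker(w\,|\,V_k)$. By Lemma \ref{Lfaith} (1), $w$ and $\mu$ have the same kernel on $V_k$. So this kernel has dimension at most $2D$.
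\end{proof}

\begin{proof}[Proof of Theorem \ref{TFu}]
Let $r$ be the rank of $A$ over $\cD$. We first show that $r=\rk_\Gamma A$, as in \cite{FaL}.

The normal subgroups $\Gamma\cap G_i$ have finite index in $\Gamma$ and trivial intersection, and $\Q[G/G_i]$ is free over $\Q[\Gamma/(\Gamma\cap G_i)]$. By L\"uck's approximation theorem \cite{Lu94},
\[
\rk_\Gamma A=\lim_{i\to\infty}\frac{\rk(A\,|\,\Q[G/G_i])}{[G:G_i]}.
\]
By a theorem of Harris (see \cite[Thm.~2.1]{BLLS}), for every finitely generated $\Lambda$-module $X$, the quotient $\rk_{\Z_p}(X_{G_i})/[G:G_i]$ tends to the rank of $X$ over $\Lambda$. Taking for $X$ the cokernel of $A$, we see that the above limit is $r$.

By Gaussian elimination over $\cD$ and clearing denominators, there are square matrices $P$, $Q$ over $\Lambda$, invertible over $\cD$, and a non-zero $\mu\in\Lambda$, such that
\[
PAQ=\begin{pmatrix}\mu\,1_r&0\\0&0\end{pmatrix}.
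\]
Clearing denominators in $P^{-1}$, we find a matrix $P'$ over $\Lambda$ and a non-zero $\nu\in\Lambda$ with $P'P=\nu\cdot1$. By Lemma \ref{Lker}, the endomorphism induced by $P$ on a power of $V_k$ has bounded corank. The same holds for $Q$. Applying Lemma \ref{Lker} once more, we get
\[
\rk(A\,|\,V_k)=\rk(PAQ\,|\,V_k)+O(1)=r(k+1)+O(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{BLLS}

\bibitem[AD]{AD} I.~Agol and N.~Dunfield, \emph{Certifying the Thurston norm via $\SL(2,\C)$-twisted homology}, in: What's next? The mathematical legacy of William P.~Thurston, Ann. of Math. Stud. 205, Princeton Univ. Press, 2020.

\bibitem[AW]{AW} K.~Ardakov and S.~Wadsley, \emph{Verma modules for Iwasawa algebras are faithful}, M\"unster J. Math. 7 (2014).

\bibitem[BLLS]{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014).

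\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976).

\bibitem[Cu]{Cu} M.~Culler, \emph{Lifting representations to covering groups}, Adv. Math. 59 (1986).

\bibitem[DFJ]{DFJ} N.~Dunfield, S.~Friedl and N.~Jackson, \emph{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. 21 (2012).

\bibitem[FaL]{FaL} D.~Farkas and P.~Linnell, \emph{Congruence subgroups and the Atiyah conjecture}, Contemp. Math. 420 (2006).

\bibitem[FK]{FK} S.~Friedl and T.~Kim, \emph{Taut sutured manifolds and twisted homology}, Math. Res. Lett. 20 (2013).

\bibitem[FL]{FL} S.~Friedl and W.~L\"uck, \emph{$L^2$-Euler characteristics and the Thurston norm}, Proc. Lond. Math. Soc. 118 (2019).

\bibitem[FV]{FV} S.~Friedl and S.~Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015).

\bibitem[Fu]{Fu} W.~Fu, \emph{Sharp bounds for multiplicities of Bianchi modular forms}, Ann. of Math. 200 (2024).

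\bibitem[GS]{GS} L.~Guerrero S\'anchez and H.~Souza, \emph{Asymptotics of rational representations for algebraic groups}, preprint, 2024.

\bibitem[He]{He} G.~Herrmann, \emph{Sutured manifolds and $\ell^2$-Betti numbers}, Q. J. Math. 74 (2023).

\bibitem[Ka]{Ka} I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950).

\bibitem[La]{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem[L\"u94]{Lu94} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

\bibitem[L\"u02]{Lu02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[ST]{ST} M.~Scharlemann and A.~Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. 20 (1988).

\bibitem[Th]{Th} W.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339.

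\end{thebibliography}
\end{document}
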